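\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\AGL}{{\operatorname{AGL}}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\tr}{{\operatorname{tr}}}
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{property}{Property $(\dagger)$}
\numberwithin{equation}{section}

\begin{document}

\title[Decomposition numbers and the character table]
{Decomposition numbers\\ and the ordinary character table}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the ordinary character table of a finite group, even together
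with its power maps, does not determine the decomposition numbers. For every
prime $p$ we construct two perfect groups with the same table whose
irreducible $p$-Brauer characters have different sets of degrees. We also
construct two groups with the same table and a single $p$-block whose Cartan
matrices differ. For odd $p$ these two groups are already distinguished by the
multiplicities of the trivial Brauer character in the characters of height
zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. For an irreducible complex character $\chi$ of a finite group
$G$, write $\chi^\circ$ for its restriction to the $p$-regular elements. The
decomposition numbers $d_{\chi\vhi}$ and the Cartan invariants $c_{\vhi\psi}$,
for irreducible Brauer characters $\vhi,\psi\in\IBr(G)$, are defined by
$$\chi^\circ=\sum_{\vhi\in\IBr(G)}d_{\chi\vhi}\,\vhi,\qquad
  c_{\vhi\psi}=\sum_{\chi\in\Irr(G)}d_{\chi\vhi}\,d_{\chi\psi}.$$
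Does the ordinary character table of $G$ determine these numbers? Does it at
least determine the degrees of the irreducible Brauer characters?
\medskip

These questions belong to Brauer's programme of deciding which properties of a
group can be read off from its character table \cite{Br}. (We believe that the
first also figures in Feit's list of open problems \cite[\S IV.5]{Fe}, but have
not been able to check this.) The table determines the $p$-regular classes,
the $p$-blocks and the lattice $\ZZ\IBr(G)$, and hence the decomposition matrix
up to a unimodular change of columns. If $G$ is $p$-solvable, it determines
$\IBr(G)$ itself by the Fong--Swan theorem. See \cite{Na} for these facts, and
\cite{Sa} for further block invariants that are visible in the table.

It is well known that a Galois conjugate of a Brauer character need not be a
Brauer character. For a single group this only amounts to a relabelling of the
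decomposition matrix. Dade \cite{Da} found non-isomorphic groups with the same
table and the same power maps, but they are nilpotent, so the Fong--Swan
theorem applies to them. We know of no earlier pair of groups with the same
table and different decomposition numbers.

We say that $G$ and $H$ \emph{have the same table} if there is a bijection
from the conjugacy classes of $G$ to those of $H$ which commutes with all power
maps and pulls back $\Irr(H)$ to $\Irr(G)$. Both questions have a negative
answer at every prime:

\begin{thmA}
 For every prime $p$ there are finite perfect groups $G$ and $H$ which have the
 same table, but for which
 $$\{\vhi(1)\mid\vhi\in\IBr(G)\}\ne\{\vhi(1)\mid\vhi\in\IBr(H)\}.$$
\end{thmA}

The decomposition matrix has full column rank, so together with the ordinary
degrees it determines the Brauer degrees. Hence no identification of the tables
in Theorem~A respects the decomposition numbers. The discrepancy in these
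examples comes from non-principal blocks. Our second result shows that the
principal block is affected too.

\begin{thmB}
 For every prime $p$ there are finite groups $G$ and $H$ which have the same
 table and only one $p$-block, and which satisfy the following.
 \begin{enumerate}[\rm(a)]
  \item If $p>2$, then $c_{1_G1_G}\ne c_{1_H1_H}$. Moreover, the multiset of
   the numbers $d_{\chi1}$, for $\chi$ irreducible of degree prime to $p$, is
   not the same for $G$ and $H$.
  \item If $p=2$, then the Cartan matrices of $G$ and $H$ have different traces.
 \end{enumerate}
\end{thmB}

The numbers $d_{\chi1}$ in (a) were related to Sylow normalisers by Navarro and
Tiep \cite{NT} and by Malle and Rizo \cite{MR}, and our starting point is an
argument in \cite[Prop.~2.7]{MR}. By a formula of Zalesski and Suprunenko
\cite{ZS}, the multiplicity of the trivial Brauer character in a Weil character
of $\SL_n(p^f)$ counts the solutions of a congruence in $f$ digits
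$x_s\in\{0,1\}$. Malle and Rizo use the scarcity of the residues so represented
to find Weil characters that miss the trivial character. We use that this thin
set of residues is not stable under multiplication by units, whereas the
character table is stable under Galois conjugation. If two copies of such a
group are glued along a cyclic group, the ordinary table cannot detect a twist
of the gluing by a unit, but the decomposition numbers can. Theorem~A rests on
the same idea, applied to the central characters of the Frobenius twists of the
natural module.
\medskip

\noindent
{\bf Structure of the paper.}
Section~\ref{sec:lin} contains the calculations in special linear and affine
groups in their defining characteristic. In Section~\ref{sec:glue} we show that
twisted central products and certain twisted fibre products have the same table
as the untwisted ones, and we deduce Theorems~A and~B.

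\section{Linear and affine groups}   \label{sec:lin}

All modules are taken over $\FF=\overline{\FF}_p$. A superscript $[s]$ denotes
the $s$th Frobenius twist. We use Steinberg's theorem \cite{St}: the simple
modules of $\SL_n(p^f)$ are the products $\bigotimes_{s=0}^{f-1}M_s^{[s]}$ of
twists of $p$-restricted simple modules $M_s$ of the algebraic group, and these
products are pairwise non-isomorphic.

\subsection{Special linear groups}
By Zsigmondy's theorem there is a prime $n$ modulo which $p$ has order~$7$.
Then $n\equiv1\pmod{14}$, so $n\ge29$. The centre of $S=\SL_n(p^7)$ is the
group of $n$th roots of unity in $\FF$. For a simple $\FF S$-module $L$, define
$\omega(L)\in\ZZ/n$ by the condition that each $z\in Z(S)$ acts on $L$ as the
scalar $z^{\omega(L)}$.

\begin{prop}   \label{prop:SL}
 Let $L$ be a simple $\FF S$-module.
 \begin{enumerate}[\rm(a)]
  \item If $\dim L=n$, then $\omega(L)=\pm p^s$ for some $s$.
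  \item If $\dim L=n^2$, then $\omega(L)\ne0$.
 \end{enumerate}
\end{prop}

\begin{proof}
By \cite[Thm~5.1]{Lu}, for $n>12$ a non-trivial $p$-restricted simple module of
$\SL_n$ of dimension at most $(n-1)^3/8$ is the natural module or its dual, or
has dimension $n(n\pm1)/2$, $n^2-1$ or $n^2-2$. We have $n^2\le(n-1)^3/8$, and
none of the last four numbers divides $n^2$. So in both cases every non-trivial
tensor factor of $L$ is a twist of the natural module or of its dual. This
gives~(a). In (b) there are two such factors, so $\omega(L)=\pm p^s\pm p^t$
with $0\le s<t\le6$. This is non-zero in $\ZZ/n$, since $p$ has odd order~$7$.
\end{proof}

\subsection{Ordinary characters of an affine group}   \label{sub:aff}
We shall need pairs $N\lhd K$, with $K/N$ cyclic of order $n>1$, of the
following kind.

\begin{property}
 \leavevmode
 \begin{enumerate}[\rm(i)]
  \item Every conjugacy class of $K$ is a single $N$-orbit, with one exception.
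   The exception is a union of $n$ rational conjugacy classes $U_j$ of $N$,
   for $j\in\ZZ/n$, and there is $t\in K$ with $U_j^t=U_{j+1}$ for all $j$.
  \item Every irreducible character of $K$ is irreducible on $N$, with one
   exception. The exception restricts to a sum of $n$ distinct characters
   $\theta_i\in\Irr(N)$, for $i\in\ZZ/n$.
  \item The value $\theta_i(U_j)$ depends only on whether or not $i=j$.
 \end{enumerate}
\end{property}

For the rest of this section put
$$q=p^8,\qquad n=\frac{p^4+1}{\gcd(2,p-1)},\qquad m=\frac{q-1}{n}.$$
Note that $n$ is odd and prime to $p^4-1$. Let
$K=\AGL_2(q)=V\rtimes\GL_2(q)$, which we view as the group of matrices in
$\GL_3(q)$ with last row $(0,0,1)$. Fix an epimorphism
$\delta:\FF_q^\times\to\ZZ/n$, and let $N$ be the kernel of $\delta\circ\det$.
We identify the $q-1$ linear characters of $K$ with the Brauer characters of
the representations $\det^e$, and put $\la=\det^m$. Then $\la$ has order $n$
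and kernel $N$. Since $n$ is odd,
\begin{equation}   \label{eq:scalars}
 \text{the restriction of $\la$ to $Z(\GL_2(q))$ also has order $n$.}
\end{equation}

Let $T\le K$ be the diagonal subgroup and $U\le K$ the upper unitriangular
subgroup. For $u\in U$ write $x=u_{12}$ and $y=u_{23}$. Choose a non-trivial
additive character $\psi$ of $\FF_q$ which is trivial on $\FF_{p^4}$, and define
a linear character of $U$ by $\psi_U(u)=\psi(x+y)$.

The group $\GL_2(q)$ is transitive on the non-trivial characters of $V$, with
stabiliser $\AGL_1(q)$. By Clifford theory, $\Irr(K)$ therefore consists of
\begin{itemize}
 \item the characters inflated from $\GL_2(q)$;
 \item the $q-1$ distinct characters $\rho\mu$ of degree $q^2-1$, where $\mu$ is
  linear and $1_K+\rho$ is the permutation character on the affine plane;
 \item the induced character $\Gamma=(\psi_U)^K$, of degree $(q-1)(q^2-1)$.
\end{itemize}

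\begin{prop}   \label{prop:dagger}
 The pair $N\lhd K$ has Property~$(\dagger)$.
\end{prop}

\begin{proof}
(i) The class of $g\in K$ is a single $N$-orbit if $C_K(g)$ covers $K/N$. If $g$
fixes a point of the affine plane, it is conjugate into $\GL_2(q)$, and this
holds by~\eqref{eq:scalars}. Suppose that $g$ has no fixed point, so that its
linear part has eigenvalue~$1$. If the linear part is diagonalisable, $g$ is
conjugate to a map $(v_1,v_2)\mapsto(\beta v_1,v_2+1)$. This map commutes with
all maps $(v_1,v_2)\mapsto(\gamma v_1,v_2)$, and these cover $K/N$.

Otherwise $g$ is conjugate to some $u\in U$ with $xy\ne0$. Elements of $U$ with
the same such pair $(x,y)$ are conjugate in $U$. Since $u$ fixes a unique flag,
any element of $K$ which conjugates $u$ into $U$ lies in $TU$. Conjugation by
$\diag(t_1,t_2,1)$ replaces $(x,y)$ by $(xt_1/t_2,\,yt_2)$, and so multiplies
$xy^2$ by the determinant. Thus these elements form one $K$-class. It splits
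into $n$ classes $U_j$ of $N$, defined by $\delta(xy^2)=j$, and $K/N$ acts on the
indices by translation. For $r$ prime to $p$, passing from $u$ to $u^r$
multiplies $xy^2$ by $r^3$. As $\delta$ vanishes on $\FF_p^\times$, each $U_j$
is rational.

(ii) By \eqref{eq:scalars}, no non-trivial power of $\la$ fixes a character
inflated from $\GL_2(q)$. Nor does it fix any $\rho\mu$. So all these characters
are irreducible on $N$. Since $U\le N$, the character $\Gamma$ is induced from
$\theta_0=(\psi_U)^N$. Hence $\theta_0$ is irreducible and has $n$ distinct
conjugates $\theta_i$. We label them so that $\theta_i(U_j)=\theta_0(U_{j-i})$.

(iii) By the description of conjugacy in (i), the induction formula gives
$$\theta_0(U_j)=\sum_{\substack{x,y\in\FF_q^\times\\ \delta(xy^2)=j}}\psi(x+y)
  =\frac1n\sum_{\eta\in\Irr(\ZZ/n)}\overline{\eta(j)}\,g(\eta)\,g(\eta^2),$$
where $g(\eta)=\sum_{x\ne0}\eta(\delta(x))\psi(x)$. We have $g(1)=-1$. Let
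$\eta\ne1$. Then $\eta\circ\delta$ is constant on the non-zero vectors of each
$\FF_{p^4}$-line in $\FF_q$, and its values on the lines sum to zero. The sum of
$\psi$ over the non-zero vectors of a line is $p^4-1$ for the line $\FF_{p^4}$,
and $-1$ for every other line. So $g(\eta)=p^4$. As $n$ is odd, also
$g(\eta^2)=p^4$. Therefore $\theta_0(U_j)$ equals $q-m$ if $j=0$, and $-m$
otherwise.
\end{proof}

\subsection{Decomposition numbers of the affine group}
The normal $p$-subgroup $V$ acts trivially on simple modules, so we identify
$\IBr(K)$ with $\IBr(\GL_2(q))$.

\begin{lem}   \label{lem:cartan}
 Let $\vhi\in\IBr(K)$ and $0\ne k\in\ZZ/n$. Then $\vhi\la^k\ne\vhi$, and
 $$c_{\vhi,\vhi\la^k}=d_{\Gamma\vhi}^{\,2}
   +\sum_{\mu}d_{\rho,\vhi\mu}\,d_{\rho,\vhi\mu\la^k},$$
 where $\mu$ runs over the linear characters of $K$.
\end{lem}

\begin{proof}
By \eqref{eq:scalars}, $\vhi$ and $\vhi\la^k$ lie over different characters of
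the $p'$-group $Z(\GL_2(q))$. So they are distinct, and no irreducible character
of $\GL_2(q)$ contains both. The character $\Gamma$ contributes
$d_{\Gamma\vhi}^{\,2}$, because $\Gamma\la=\Gamma$. The characters
$\rho\bar\mu$ contribute the sum.
\end{proof}

On $\GL_2(q)$, the character $\rho$ is the permutation character on non-zero
vectors, that is, a sum of Weil characters. Its constituents modulo $p$ are
known from \cite{ZS} (see also \cite{BS}), and we recall the short argument in
this case. Let $X,Y$ span the natural module, and let $\beta_d$ be the Brauer
character of the component of degree $d$ of $\FF[X,Y]/(X^p,Y^p)$.

\begin{lem}   \label{lem:digits}
 We have
 $$1+\rho^\circ=\prod_{s=0}^{7}\big(\beta_0+\beta_1+\dots+\beta_{2p-2}\big)^{[s]},$$
 and all products $\prod_s\beta_{d_s}^{[s]}$ are irreducible. In particular,
 $d_{\rho,\det^e}$ is the number of non-zero vectors $(x_s)\in\{0,1\}^8$ with
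 $$(p-1)\sum_{s=0}^7x_sp^s\equiv e\pmod{q-1}.$$
\end{lem}

\begin{proof}
The permutation module on $\FF_q^2$ is self-dual, so it is isomorphic to the
module of functions on the dual space, which is $\FF[X,Y]/(X^q-X,Y^q-Y)$.
Filtering by degree shows that it has the same Brauer character as
$\FF[X,Y]/(X^q,Y^q)$. Writing the exponents of the monomials in base $p$ gives
the product formula.

For $d\le p-1$, the component of degree $d$ of $\FF[X,Y]/(X^p,Y^p)$ is the
restricted simple $\SL_2$-module of dimension $d+1$. Multiplication pairs it
perfectly with the component of degree $2p-2-d$. So the products are irreducible
by Steinberg's theorem. The only linear $\beta_d$ are $\beta_0=1$ and
$\beta_{2p-2}=\det^{p-1}$, and the last assertion follows.
\end{proof}

For $k\in\ZZ/n$ we set
$$c(k)=c_{1_K,\la^k},\qquad
  \tilde c(k)=\sum_{\vhi\in\IBr(K)}c_{\vhi,\vhi\la^k}.$$
The next two results show that these functions are not invariant under
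multiplication by units. For a vector $y$, we write $z(y)$ for the number of its
entries that are zero.

\begin{prop}   \label{prop:odd}
 Let $p>2$ and $h=(p-1)/2$. Then $c(h)\ne c(2h)$.
\end{prop}

\begin{proof}
Here $m=2(p^4-1)$. Let $0\ne k\in\ZZ/n$. By Lemmas~\ref{lem:cartan}
and~\ref{lem:digits}, $c(k)-d_{\Gamma1}^{\,2}$ is the number of pairs $(x,x')$
of non-zero vectors in $\{0,1\}^8$ whose difference $y=x'-x$ satisfies
\begin{equation}   \label{eq:y}
 (p-1)\sum_{s=0}^7y_sp^s\equiv km\pmod{q-1}.
\end{equation}
Put $R=1+p+p^2+p^3$. Reducing \eqref{eq:y} modulo $m=2R(p-1)$ shows that $2R$
divides $\sum_s y_sp^s$. Since $p^4\equiv1\pmod{2R}$, it also divides
$$\sum_{s=0}^3(y_s+y_{s+4})p^s,$$
an integer of absolute value at most $2R$. If this integer is $\pm2R$, then
$y=\pm(1,\ldots,1)$, which forces $k=0$. So it is zero. As
$|y_s+y_{s+4}|\le2<p$, we get $y_s=-y_{s+4}$ for $0\le s\le3$.

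Thus $y=(-w,w)$ with $w\in\{0,\pm1\}^4$, and \eqref{eq:y} becomes
$k\equiv h\sum_{s=0}^3w_sp^s\pmod n$. Such a $y$ is the difference of
$4^{z(w)}$ pairs $(x,x')$. In each pair both vectors are non-zero, because $y$
has entries of both signs. Since $h$ is prime to $n$, we obtain
$$c(hj)=d_{\Gamma1}^{\,2}+\sum_w4^{z(w)}\qquad(0\ne j\in\ZZ/n),$$
where $w$ runs over the vectors in $\{0,\pm1\}^4$ with
$\sum_sw_sp^s\equiv j\pmod n$.

For $j=1$, the vector $(1,0,0,0)$ alone contributes $64$ to this sum. Now let
$j=2$. If $p\ge5$, then $R+2<n$, so we would need $\sum_sw_sp^s=2$. This is
impossible modulo $p$, and the sum is empty. If $p=3$, then $n=41$ and $R=40$,
so $\sum_sw_s3^s\in\{2,-39\}$. The only solutions are $(-1,1,0,0)$ and
$(0,-1,-1,-1)$, and the sum is $20$.
\end{proof}

For $p=2$ every residue is represented in Lemma~\ref{lem:digits}, so we have to
take the non-linear constituents into account.

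\begin{prop}   \label{prop:even}
 Let $p=2$. Then $\tilde c(1)\ne\tilde c(3)$.
\end{prop}

\begin{proof}
Here $q=256$, $n=17$ and $m=15$. By Lemma~\ref{lem:cartan}, for $k\ne0$ we have
$$\tilde c(k)=\sum_\vhi d_{\Gamma\vhi}^{\,2}
  +255\sum_\vhi d_{\rho\vhi}\,d_{\rho,\vhi\la^k}.$$
By Lemma~\ref{lem:digits}, the constituents of $1+\rho^\circ$ are indexed by the
words of length~$8$ in the letters $1,\beta_1,\det$. Two of them differ by a
power of $\det$ exactly when $\beta_1$ occupies the same positions in both words.
So for $0<e<255$, the number of ordered pairs of words whose characters differ
by $\det^e$ is
$$M(e)=\sum_y3^{z(y)},$$
where $y$ runs over the vectors in $\{0,\pm1\}^8$ with
$\sum_sy_s2^s\equiv e\pmod{255}$. Exactly two of these pairs involve the word
$(1,\ldots,1)$. Hence $\sum_\vhi d_{\rho\vhi}d_{\rho,\vhi\la^k}=M(15k)-2$ for
$0<k<17$, and it remains to compare $M(15)$ with $M(45)$.

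Let $e=\sum_se_s2^s$ be the binary expansion. The vectors $y$ correspond
bijectively to the integer sequences of carries $(b_s)_{s\in\ZZ/8}$ for which
all $y_s=e_s+b_s-2b_{s+1}$ lie in $\{0,\pm1\}$. If $b_{s+1}\ge2$, then
$b_s\ge b_{s+1}$, with equality only if $e_s=1$. Going round the cycle would
then give $e=255$. In the same way, $b_{s+1}\le-1$ would give $e=0$. So all
carries are $0$ or $1$, and
$$M(e)=\tr(A_{e_0}\cdots A_{e_7}),\qquad
  A_0=\begin{pmatrix}3&0\\1&1\end{pmatrix},\quad
  A_1=\begin{pmatrix}1&1\\0&3\end{pmatrix}.$$
The digits $e_0,\ldots,e_7$ are $1,1,1,1,0,0,0,0$ for $e=15$, and
$1,0,1,1,0,1,0,0$ for $e=45$. Thus
\begin{align*}
 M(15)&=\tr\left(\begin{pmatrix}1&40\\0&81\end{pmatrix}
   \begin{pmatrix}81&0\\40&1\end{pmatrix}\right)=1762,\\
 M(45)&=\tr\left(\begin{pmatrix}4&7\\3&12\end{pmatrix}
   \begin{pmatrix}64&7\\75&12\end{pmatrix}\right)=946.\qedhere
\end{align*}
\end{proof}

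\section{The construction}   \label{sec:glue}

We now glue two copies of the groups from Section~\ref{sec:lin}. We use
repeatedly that if $a$ is prime to the order of a group, then composition with
the $a$th power map sends each irreducible character to a Galois conjugate.

\subsection{Central products}
Let $S$ be a finite group and $Z$ a central subgroup. For $a$ prime to $|Z|$, put
$$Z_a=\{(z,z^{-a})\mid z\in Z\},\qquad S_a=(S\times S)/Z_a.$$

\begin{lem}   \label{lem:central}
 The groups $S_1$ and $S_a$ have the same table.
\end{lem}

\begin{proof}
Changing $a$ modulo $|Z|$, we may assume that it is prime to $|S|$. Then
$\pi(g,h)=(g,h^a)$ is a permutation of $S\times S$ which commutes with
conjugation and with all power maps. Since $Z$ is central, $\pi$ maps the cosets
of $Z_1$ onto those of $Z_a$. So it induces a bijection from the classes of
$S_1$ to those of $S_a$ which commutes with power maps. If
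$\alpha\times\beta\in\Irr(S\times S)$, then
$(\alpha\times\beta)\circ\pi=\alpha\times\beta'$, where $\beta'$ is a Galois
conjugate of $\beta$. This character is trivial on $Z_1$ if and only if
$\alpha\times\beta$ is trivial on $Z_a$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Take $S=\SL_n(p^7)$ as in Proposition~\ref{prop:SL}, and $Z=Z(S)$. The residues
$\pm p^s$ form a subgroup of order $14$ of $(\ZZ/n)^\times$. Since $n\ge29$, we
can choose a unit $a$ outside this subgroup. The groups $S_1$ and $S_a$ are
perfect, and they have the same table by Lemma~\ref{lem:central}.

The simple modules of $S_a$ are the outer tensor products $L\otimes L'$ of simple
$\FF S$-modules with $\omega(L)=a\,\omega(L')$, and likewise for $S_1$. Taking
both factors to be the natural module, we see that $n^2$ is a Brauer degree of
$S_1$.

Suppose that a simple module $L\otimes L'$ of $S_a$ has dimension $n^2$. If one
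factor has dimension~$1$, it is trivial. The other factor then has dimension
$n^2$ and $\omega=0$, contrary to Proposition~\ref{prop:SL}(b). As $n$ is prime,
both factors therefore have dimension~$n$. Now Proposition~\ref{prop:SL}(a)
gives $a\equiv\pm p^s\pmod n$ for some $s$, contrary to the choice of $a$. So
$n^2$ is not a Brauer degree of $S_a$.
\end{proof}

\subsection{Fibre products}
Let $N\lhd K$ with $K/N$ cyclic of order $n$. For $a$ prime to $n$, put
$$K_a=\{(g,h)\in K\times K\mid hN=g^aN\}.$$
Classes and characters of $K\times K$ may split in $K_a$, so the argument of
Lemma~\ref{lem:central} is no longer sufficient. Property~$(\dagger)$ lets us
correct for this.

\begin{prop}   \label{prop:fibre}
 If $N\lhd K$ has Property~$(\dagger)$, then $K_1$ and $K_a$ have the same table.
\end{prop}

\begin{proof}
We may assume that $a$ is prime to $|K|$. The element $t$ from $(\dagger)$
generates $K/N$, so $K_a=(N\times N)\langle(t,t^a)\rangle$. Let $\mathcal O$ be
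the set of orbits of $N$ on $K$ under conjugation. For $D\in\mathcal O$, write
$D^{(r)}$ for the orbit consisting of the $r$th powers of the elements of $D$.
\medskip

\textit{Step 1. A permutation of $\mathcal O$.}
Let $\tau$ send $U_j$ to $U_{aj}$ and fix all other orbits. We claim that $\tau$
commutes with power maps. The orbits other than the $U_j$ are exactly the
$t$-stable ones, and their powers are again $t$-stable. If $r$ is prime to the
order of the elements of $U_j$, then $U_j^{(r)}=U_j$ by rationality. Otherwise
$U_j^{(r)}$ consists of elements of smaller order, so it is $t$-stable and hence
independent of $j$. This proves the claim.

Composition with $\tau$ fixes every class function of $K$, and so also every
irreducible character of $N$ other than the $\theta_i$. The $\theta_i$ are
conjugate under $t$, so they agree on $t$-stable classes. By $(\dagger)$(iii) it
follows that $\theta_{ai}\circ\tau=\theta_i$.

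Now put $\pi(D)=\tau(D^{(a)})$. Then $\pi$ is a permutation of $\mathcal O$ which
commutes with power maps and induces the $a$th power map on $K/N$. Composition
with $\pi$ permutes both $\Irr(K)$ and $\Irr(N)$. Finally,
\begin{equation}   \label{eq:equiv}
 \pi(D^t)=\pi(D)^{t^a}\qquad\text{for all }D\in\mathcal O.
\end{equation}

\textit{Step 2. The classes.}
The classes of $K_a$ correspond to the orbits of $(t,t^a)$ on the pairs
$(C,D)\in\mathcal O\times\mathcal O$ with $C\times D\subseteq K_a$, and likewise
for $K_1$. By \eqref{eq:equiv}, the map $(C,D)\mapsto(C,\pi(D))$ induces a
bijection $\Pi$ from the classes of $K_1$ to those of $K_a$. It commutes with
power maps.
\medskip

\textit{Step 3. The characters.}
Let $\chi\in\Irr(K_a)$ lie over $\alpha\times\beta\in\Irr(N\times N)$. It suffices
to show that $\chi\circ\Pi\in\Irr(K_1)$.

Suppose first that neither $\alpha$ nor $\beta$ is one of the $\theta_i$. Then
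both extend to $K$. By Gallagher's theorem we can choose the extensions
$\hat\alpha,\hat\beta$ so that $\chi$ is the restriction of
$\hat\alpha\times\hat\beta$. Then $\chi\circ\Pi$ is the restriction to $K_1$ of
the character $\hat\alpha\times(\hat\beta\circ\pi)$, which is irreducible already
on $N\times N$.

Otherwise the stabiliser of $\alpha\times\beta$ in $K_a$ is $N\times N$. So
$\chi$ vanishes outside $N\times N$, and on $N\times N$ it equals
$\sum_{i\in\ZZ/n}\alpha^{t^i}\times\beta^{t^{ai}}$. Put $\beta'=\beta\circ\pi$.
By \eqref{eq:equiv} we have $\beta^{t^{ai}}\circ\pi=(\beta')^{t^i}$. Hence
$\chi\circ\Pi$ is the character of $K_1$ induced from $\alpha\times\beta'$. One of
$\alpha,\beta'$ is among the $\theta_i$, so this induced character is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $N\lhd K=\AGL_2(q)$ be as in Section~\ref{sub:aff}. Put $a=2$ if $p>2$, and
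$a=3$ if $p=2$. We take $G=K_1$ and $H=K_a$. These groups have the same table by
Propositions~\ref{prop:dagger} and~\ref{prop:fibre}. In both of them $V\times V$
is a self-centralising normal $p$-subgroup, so each has only one $p$-block.

Let $b\in\{1,a\}$. The group $(K\times K)/K_b$ is cyclic of order $n$ prime to
$p$, and its characters are the $\la^{bk}\times\la^{-k}$ with $k\in\ZZ/n$. By
Lemma~\ref{lem:cartan} they act freely on $\IBr(K\times K)$. By Clifford theory,
restriction therefore maps $\IBr(K\times K)$ onto $\IBr(K_b)$, the fibres are the
orbits of this action, and projective covers restrict to projective covers. So
the diagonal Cartan invariant of $K_b$ at the restriction of $\vhi\times\vhi'$ is
$$\sum_{k\in\ZZ/n}c_{\vhi,\vhi\la^{bk}}\;c_{\vhi',\vhi'\la^{-k}}.$$
The Cartan matrix of $K$ is symmetric and invariant under multiplication by
$\la$, so $c_{\vhi',\vhi'\la^{-k}}=c_{\vhi',\vhi'\la^{k}}$. Writing $C(K_b)$ for
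the Cartan matrix of $K_b$, we obtain
$$c_{1_{K_b}1_{K_b}}=\sum_kc(bk)\,c(k),\qquad
  \tr\,C(K_b)=\frac1n\sum_k\tilde c(bk)\,\tilde c(k).$$
Since multiplication by $a$ permutes $\ZZ/n$, it follows that
\begin{align*}
 c_{1_G1_G}-c_{1_H1_H}&=\frac12\sum_k\big(c(k)-c(ak)\big)^2,\\
 \tr\,C(G)-\tr\,C(H)&=\frac1{2n}\sum_k\big(\tilde c(k)-\tilde c(ak)\big)^2.
\end{align*}
The first difference is positive for $p>2$ by Proposition~\ref{prop:odd}, and the
second is positive for $p=2$ by Proposition~\ref{prop:even}.

It remains to prove the last assertion of (a). The only irreducible characters of
$K$ of degree divisible by $p$ are the products of the Steinberg character of
$\GL_2(q)$ with linear characters. They remain irreducible modulo $p$, so they
have no linear Brauer constituent. If $\chi\in\Irr(K_b)$ has degree divisible by
$p$, it lies under some $\xi\times\xi'\in\Irr(K\times K)$ in which one factor is
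of this kind, and thus $d_{\chi1}=0$. So $c_{1_{K_b}1_{K_b}}$ is the sum of the
$d_{\chi1}^{\,2}$ over the characters of degree prime to $p$, and the two
multisets differ.
\end{proof}

We remark that, with $G$ and $H$ as in Theorem~B, the groups $G^i\times H^{r-i}$
for $0\le i\le r$ all have the same table and pairwise different Cartan matrices.
So the number of Cartan matrices belonging to one character table is unbounded,
for every $p$. On the other hand, the proof shows that these $G$ and $H$ have the
same Brauer degrees. We do not know whether the character table determines the
degrees of the irreducible Brauer characters in the principal block.

\end{document}
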